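\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gs}{\mathcal{G}_{*}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\GCat}{\Gs\textnormal{-}\Cat}
\newcommand{\Mult}{\mathbf{Mult}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\Perm}{\mathbf{P}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

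\title[Partial sums and the $K$-theory of multicategories]
{Partial sums, multicategories, and the Elmendorf--Mandell extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elmendorf and Mandell embedded permutative categories in the bicomplete
closed symmetric monoidal category of based multicategories, and extended
their multiplicative $K$-theory construction along the embedding. We give a
short proof of these results. Once partially defined sums are allowed, the
embedding and the comparison of the two $K$-theory constructions become the
same statement. The original extension theorem has an error at the monoidal
unit, found by Johnson and Yau. We prove the corrected theorem and show that
no choice of representing object avoids the correction.
\end{abstract}

\maketitle

\section{Introduction}

The $K$-theory construction of Elmendorf and Mandell \cite{EM06} carries
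multilinear maps of permutative categories to multilinear maps of symmetric
spectra. Its first stage is a multifunctor $J$ from the multicategory $\Perm$
of small permutative categories to a diagram category $\GCat$, and its second
stage is a lax symmetric monoidal functor from there to symmetric spectra. In
\cite{EM09} they replaced the source of $J$ by the category $\Mult_*$ of
small based multicategories, where limits, colimits, smash products and
function objects are all available. Their result has three parts, and we give
a self-contained proof of each. The first two are the following.

\begin{theorem}\label{emb}
Passage to underlying based multicategories is a full and faithful
$\Cat$-enriched multifunctor $U\colon\Perm\to\Mult_*$.
\end{theorem}

\begin{theorem}\label{smc}
The category $\Mult_*$ and its unbased analogue $\Mult$ are bicomplete closed
symmetric monoidal categories, whose products represent multilinear maps.
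\end{theorem}

The third part, \cite[Theorem 1.3]{EM09}, asserts that $J$ extends to a
functor on $\Mult_*$ that is both lax symmetric monoidal and representable.
\emph{As printed, this is false.} Johnson and Yau
\cite[Note III.10.8.2]{JY1} found that the proposed functor fails at the
unit, and they repaired the statement by restricting the source.
Proposition~\ref{nogo} below shows that no other representing object will do.
However, $J$ has both a lax symmetric monoidal extension and a representable
extension to all of $\Mult_*$. The latter lacks only the unit, and the two
agree on a subcategory with all the formal properties of Theorem~\ref{smc}.

To state this, let $E$ be the based multicategory with objects $0,1$ and one
morphism $(a_1,\dots,a_n)\to b$ for each equation $a_1+\dots+a_n=b$ of
integers. Call a based multicategory \emph{neutral} if inserting the
basepoint in a source does not change the set of morphisms
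(Definition~\ref{neutral}). Write $\Mult_E$ for the full subcategory of these.

\begin{theorem}\label{ext}
There is a based functor $E^*\colon\Gs^{\op}\to\Mult_*$ such that the
representable functor $H=\Mult_*(E^*;-)\colon\Mult_*\to\GCat$ has the
following properties, all enriched over $\Cat$.
\begin{enumerate}
\item The functor $\hat J(M)=H(E\wedge M)$ is lax symmetric monoidal on all
of $\Mult_*$.
\item The category $\Mult_E$ contains the image of $U$, and is bicomplete and
closed symmetric monoidal under $\wedge$, with unit $E$. On $\Mult_E$, the
functor $H$ is lax symmetric monoidal and is isomorphic to $\hat J$ as a
multifunctor.
\item The pairings $HM\wedge HN\to H(M\wedge N)$ extend to natural,
associative and symmetric pairings on all of $\Mult_*$.
\item There are isomorphisms of multifunctors $J\cong HU\cong\hat JU$.
\end{enumerate}
\end{theorem}

The main simplification is that Theorem~\ref{emb} and Theorem~\ref{ext}(4),
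which have separate coherence proofs in \cite{EM09}, are two cases of one
statement. The subsets of a finite set form a \emph{partial} permutative
category under disjoint union. The systems that define $J\C$ are exactly the
multilinear maps from such partial categories to $\C$, and the
multiplicative structure of $J$ is composition of multilinear maps. We
therefore prove Theorem~\ref{emb} for partial permutative categories, which
takes no extra work. The comparison with $J$, products included, follows
with no further diagram to check.

The second simplification is the use of neutrality. The neutral
multicategories are the $E$-modules of \cite{EM09} and
\cite[Chapter III.10]{JY1}. But neutrality can be seen at a glance in every
example, so we need not construct a monoid structure on $E$ or any module
structure. Finally, we prove Theorem~\ref{smc} directly in the based and
unbased cases at once. This removes the comonadicity argument of \cite{EM09}
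and the passage from tensor products to smash products.

The definitions, including that of $E^*$, are from \cite{EM06,EM09}, and
Lemma~\ref{comm} is a form of the lemma on generating sets in
\cite[\S4]{EM09}. Partial permutative categories are mentioned in the
introduction of \cite{EM09}, where they are credited to the referees of
\cite{EM06} and are not pursued. The one-variable part of
Theorem~\ref{partial} adapts the usual identification of lax symmetric
monoidal functors with multifunctors. The presentation of the tensor product
is due to Boardman and Vogt \cite{BV}. Deducing its coherence from closedness
is a known use of Hermida's representability \cite{Her}; see Weber
\cite[Lemma 3.4]{Web} and, for unbased multicategories, Gambino, Garner and
Vasilakopoulou \cite{GGV}. Neutrality is Hermida's strong universality for
one nullary morphism. For $E$-modules, condition (b) of Lemma~\ref{unit} and
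the reflection $E\wedge-$ appear in \cite[\S3]{FK} and \cite[\S1.3]{JY2}, and
the monoidality of $H$ is \cite[III.10.3.17]{JY1}. None of these results is
assumed below.

Section~\ref{s:mult} sets up multilinear maps. Sections~\ref{s:perm}
and~\ref{s:colim} prove Theorems~\ref{emb} and~\ref{smc}.
Section~\ref{s:K} proves the first three parts of Theorem~\ref{ext}.
Section~\ref{s:cons} proves the last part and shows that the correction is
necessary.

\section{The Closed Multicategory of Multicategories}\label{s:mult}

All multicategories are symmetric. We write $\phi\colon(a_i)_i\to a$ for a
morphism and $\phi(\psi_i)_i$ for a composite. When the inputs on the two
sides of an equation are indexed by the same set in different orders, we
suppress the permutation that matches them. The equivariance axioms allow such
equations to be substituted into one another.

A \emph{based} multicategory has a given multifunctor from the terminal
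multicategory $*$. Thus it has an object $0$ and \emph{base morphisms}
$\mu_n\colon(0,\dots,0)\to0$ for $n\ge0$, closed under composition and
permutation, with $\mu_1=1_0$. As usual, we give a lax symmetric monoidal
functor as a multifunctor of underlying multicategories. Its structure maps
are the images of the universal binary and nullary morphisms.

\begin{definition}\label{lin}
Let $\vec M=(M_1,\dots,M_k)$ be a list of multicategories, with $k\ge0$. A
\emph{separate multifunctor} $f\colon\vec M\to N$ is a function
$\prod_s\Ob M_s\to\Ob N$, extended to a multifunctor in each variable for each
choice of objects in the others. Let $\phi\colon(a_i)_i\to a$ and
$\psi\colon(b_j)_j\to b$ be morphisms in two different variables, and write
$\phi_b=f(\phi,b)$ and $\psi_a=f(a,\psi)$. We say that $\phi$ and $\psi$
\emph{commute} if
\begin{equation}\label{int}
\phi_b(\psi_{a_i})_i=\psi_a(\phi_{b_j})_j
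\end{equation}
for all choices of objects in the remaining variables. We call $f$
\emph{multilinear} if all such pairs commute. For based multicategories, we
call $f$ \emph{based} if its value is the base object or a base morphism
whenever one of its arguments is.
\end{definition}

A $0$-linear map is just an object of $N$. Under a based separate
multifunctor, a base morphism commutes with everything, because both sides of
\eqref{int} are then composites of base morphisms.

Multilinear maps, based or not, are closed under substitution
$g(f_1,\dots,f_n)$. Indeed, for two variables of the same $f_s$, apply $g$ to
equation \eqref{int} for $f_s$. For variables of different $f_s$ and $f_t$,
use equation \eqref{int} for $g$ on the morphisms $f_s\phi$ and $f_t\psi$. So
$\Mult$ and $\Mult_*$ are multicategories.

\begin{lemma}\label{comm}
Under a separate multifunctor, the morphisms in one variable that commute with
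a fixed morphism $\phi$ in another form a submulticategory containing all the
objects. Consequently it suffices to check \eqref{int} on generators in each
variable.
\end{lemma}

\begin{proof}
Identities commute with $\phi$, and permuting the inputs of $\psi$ only
reindexes \eqref{int}. If $\psi$ and $\chi^j\colon(c_{jl})_l\to b_j$ commute
with $\phi$, then so does $\psi(\chi^j)_j$, since
\[
\phi_b\bigl(\psi_{a_i}(\chi^j_{a_i})_j\bigr)_i
=\psi_a\bigl(\phi_{b_j}(\chi^j_{a_i})_i\bigr)_j
=\psi_a\bigl(\chi^j_a(\phi_{c_{jl}})_l\bigr)_j .
\]
For the last assertion, apply this in each of the two variables in turn.
\end{proof}

Consider the multicategory $Q$ whose objects are the multilinear maps
$\vec M\to N$ and whose morphisms $\xi\colon(f_j)_j\to g$ are arbitrary
families $\xi_a\colon(f_ja)_j\to ga$, for $a\in\prod_s\Ob M_s$, composed
componentwise. Evaluation is a separate multifunctor $(Q,\vec M)\to N$. Call
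$\xi$ \emph{natural} if it commutes under evaluation with every morphism
$\phi\colon(a_i)_i\to a$ of every $M_s$, that is, if
\begin{equation}\label{nat}
\xi_a(f_j\phi)_j=(g\phi)(\xi_{a_i})_i .
\end{equation}
By Lemma~\ref{comm}, the natural families form a multicategory
$\Hom(\vec M;N)$, and naturality can be checked on generators.

In the based case we take only based maps, and only families for which $\xi_a$
is a base morphism whenever an entry of $a$ is $0$. The null map and the
constant families $\mu_n$ are then a basepoint, and we obtain
$\Hom_*(\vec M;N)$. For the empty list, both constructions give $N$.

\begin{proposition}\label{curry}
For lists $\vec L$ and $\vec M$, currying gives an isomorphism
\[
\Hom(\vec L,\vec M;N)\cong\Hom(\vec L;\Hom(\vec M;N)),
\]
compatible with substitution in $\vec L$. The same holds for $\Hom_*$.
\end{proposition}

\begin{proof}
An object on either side is a separate multifunctor
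$f\colon(\vec L,\vec M)\to N$ subject to conditions. Equation \eqref{int} for
two variables of $\vec M$ says that each $f(a,-)$ is multilinear. For one
variable from each list, it says that each $f(\phi,-)$ is natural. For two
variables of $\vec L$, it says that $a\mapsto f(a,-)$ is multilinear. A
morphism on either side is a family natural in the variables of both lists.
The basepoint conditions split between the two lists in the same way.
\end{proof}

Write $\Mult_*(\vec M;N)$ for the category of unary morphisms of
$\Hom_*(\vec M;N)$. Substitution is itself a based multilinear map between
these $\Hom_*$ objects, since it is obtained by currying a composite of
evaluations. On unary morphisms it is the usual horizontal composition of
natural transformations. This is the enrichment of $\Mult_*$ over $\Cat$.

\section{Partial Permutative Categories}\label{s:perm}

A permutative category is a symmetric monoidal category
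$(\C,\oplus,0,\gamma)$ whose associativity and unit constraints are
identities.

\begin{definition}
A \emph{partial permutative category} is a full subcategory $\A$ of a given
small permutative category $\C$, such that $0\in\A$, and $a,a'\in\A$ whenever
$a\oplus a'$ maps to an object of $\A$. Its underlying based multicategory
$U\A$ has the same objects, with
\[
U\A(a_1,\dots,a_n;b)=\C(a_1\oplus\dots\oplus a_n,b),\qquad\mu_n=\id_0 .
\]
Composition is $\phi(\psi_i)_i=\phi\circ\bigoplus_i\psi_i$, and permutations
act through $\gamma$.
\end{definition}

Taking $a'=0$ shows that every object mapping to an object of $\A$ lies in
$\A$. If a sum lies in $\A$, then so do all its subsums, in any order. This is
why all the expressions below are defined.

\begin{definition}\label{P}
A \emph{multilinear map} $f\colon(\A_1,\dots,\A_k)\to\B$ of partial
permutative categories is a functor $\prod_s\A_s\to\B$ together with maps
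\[
\delta_s\colon f(a)\oplus f(a')\to f(a\oplus a')\qquad(a\oplus a'\in\A_s),
\]
natural in all variables, including those not displayed. We require the
following wherever the sums lie in the relevant $\A_s$.
\begin{enumerate}
\item[(P1)] If one variable is held at $0$, then $f$ is the constant functor
at $0$.
\item[(P2)] $\delta_s=\id$ if $a$, $a'$ or one of the other variables is $0$.
\item[(P3)] $\delta_s\circ\gamma=f(\gamma)\circ\delta_s$.
\item[(P4)] $\delta_s\circ(\delta_s\oplus1)=\delta_s\circ(1\oplus\delta_s)$.
\item[(P5)] $\delta_t\circ(\delta_s\oplus\delta_s)
=\delta_s\circ(\delta_t\oplus\delta_t)\circ(1\oplus\gamma\oplus1)$ for
$s\ne t$.
\end{enumerate}
These maps are the objects of a category $\Perm(\A_1,\dots,\A_k;\B)$. Its
morphisms are the natural transformations that commute with each $\delta_s$
and are the identity when a variable is $0$. For $k=0$ this category is $\B$.
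Permutations act on the variables. Composition is substitution of functors and
natural transformations, where the structure map of $g(f_1,\dots,f_n)$ in a
variable of $f_s$ is $g(\delta^{f_s})\circ\delta^g_s$.
\end{definition}

For permutative categories this is the enriched multicategory $\Perm$ of
\cite{EM06}. Theorem~\ref{emb} is therefore a special case of the next
theorem.

In $U\A$, let $\iota\colon(a,a')\to a\oplus a'$ be the binary morphism given
by the identity. Every morphism of $U\A$ is $\mu_0$ or an iterate of $\iota$,
followed by a unary morphism. So $\mu_0$, the $\iota$, and the unary morphisms
generate $U\A$.

\begin{theorem}\label{partial}
For partial permutative categories there is an isomorphism of categories
\[
\Mult_*(U\A_1,\dots,U\A_k;U\B)\cong\Perm(\A_1,\dots,\A_k;\B)
\]
sending $F$ to its restriction $f$ to unary morphisms, with
$\delta_s=F(\iota)$ in the variable $s$. These isomorphisms preserve
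identities, permutations and composition. Their inverses therefore make $U$ a
full and faithful enriched multifunctor.
\end{theorem}

\begin{proof}
\emph{One variable at a time.} Let $F$ be a based separate multifunctor.
Applying it to the relations
\begin{gather*}
\iota(g,g')=(g\oplus g')\iota,\qquad \iota(\mu_0,1)=1=\iota(1,\mu_0),\\
\iota\cdot(12)=\gamma\iota,\qquad \iota(\iota,1)=\iota(1,\iota)
\end{gather*}
in $U\A_s$, and using that $F$ is based, gives the naturality of $\delta_s$ in
the variable $s$ and (P1)--(P4). The data $f,\delta_s$ determine $F$, since
they give its values on generators.

Conversely, suppose $f$ is a functor in each variable and has maps $\delta_s$
with these properties. Fix a variable $s$ and objects in the others, and write
$\delta=\delta_s$. For a word $w=a_1\cdots a_n$ whose sum $|w|$ lies in
$\A_s$, define a natural map $d_w\colon\bigoplus_if(a_i)\to f(|w|)$ by
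\[
d_\emptyset=\id_0,\qquad d_{wa}=\delta\circ(d_w\oplus1).
\]
By (P2), $d_a=\id$ and $d_{aa'}=\delta$. We have
$d_{vw}=\delta\circ(d_v\oplus d_w)$ by induction on the length of $w$. The
empty case is (P2), and (P4) gives the step
\[
d_{vwa}=\delta\circ(\delta\oplus1)\circ(d_v\oplus d_w\oplus1)
=\delta\circ(d_v\oplus d_{wa}).
\]
Iterating, we get
\begin{equation}\label{blocks}
d_{w_1\cdots w_r}=d_{|w_1|\cdots|w_r|}\circ(d_{w_1}\oplus\dots\oplus d_{w_r}).
\end{equation}
For a morphism $\phi$ of $U\A_s$ with source $w$, put
$F\phi=f(\phi)\circ d_w$. If $w=a_1\cdots a_r$ and $\psi_i\colon w_i\to a_i$,
then \eqref{blocks} and naturality give
\[
F\bigl(\phi(\psi_i)_i\bigr)
=f(\phi)\circ d_w\circ\textstyle\bigoplus_i\bigl(f(\psi_i)\circ d_{w_i}\bigr)
=(F\phi)(F\psi_i)_i .
\]
For an adjacent transposition, use \eqref{blocks} with the two transposed
letters as one block and all other blocks of length one. Naturality then
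reduces equivariance to (P3). So $F$ is a separate multifunctor. It is based
by (P1) and (P2), and it restricts to $f,\delta_s$.

\emph{Pairs of variables.} By Lemma~\ref{comm}, $F$ is multilinear if and only
if generators in different variables commute. For $\mu_0$ this is automatic.
For two unary morphisms, \eqref{int} says that $f$ is a functor on the
product. For $\iota$ and a unary morphism, it says that $\delta_s$ is natural
in the other variables. For $\iota$ and $\iota$, it is (P5). This proves the
bijection on objects.

\emph{Morphisms.} On either side, a morphism is a family of unary morphisms,
equal to $\id_0$ when a variable is $0$, subject to conditions. Equation
\eqref{nat} is automatic at $\mu_0$, is ordinary naturality at unary
morphisms, and is compatibility with $\delta_s$ at $\iota$. By
Lemma~\ref{comm}, the two sets of conditions agree.

\emph{Composition.} Both sides compose the underlying functors and natural
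transformations by substitution. The structure maps agree because
\[
G(F_s\iota)=G(\delta^{f_s}\iota)=g(\delta^{f_s})\circ\delta^g_s .
\]
Identities and permutations are preserved by definition.
\end{proof}

\section{Colimits, Tensor Products, and Smash Products}\label{s:colim}

We treat the two cases together. In the based case, sets of objects and all
maps are based, and $\Hom$ means $\Hom_*$.

Multicategories with a fixed object set $O$ are the algebras of a many-sorted
equational theory. There is one sort for each $(a_1,\dots,a_n;b)$, and the
operations are the identities, permutations and compositions, together with
the $\mu_n$ in the based case. Hence any set of generating morphisms and of
equations between parallel terms \emph{presents} a multicategory $T$: take the
terms modulo the congruence generated by the axioms and the equations. A
multifunctor $T\to N$ with object function $h$ is a homomorphism to the
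algebra with morphism sets $N(ha_1,\dots,ha_n;hb)$. So a multifunctor $T\to N$
amounts to a function $h$ and images for the generators that satisfy the
equations.

\begin{proof}[Proof of Theorem~\ref{smc}]
Limits are formed on the sets of objects and of $n$-ary morphisms. The colimit
of a diagram $(M_d)$ has as its objects the colimit of the sets $\Ob M_d$. It
is presented by the morphisms of all the $M_d$, with equations saying that the
maps from the $M_d$ form a cocone of multifunctors.

Given a list $\vec M$, take $O=\prod_s\Ob M_s$, or $O=\bigwedge_s\Ob M_s$ in
the based case. Present $T$ by generators $(a_1,\dots,\phi,\dots,a_k)$, with
one entry a morphism and the others objects, subject to the equations of
Definition~\ref{lin}. Then every multilinear map out of $\vec M$ factors
uniquely through the multilinear map $\vec M\to T$. We write $T$ as
$\bigotimes_sM_s$, or as $\bigwedge_sM_s$ in the based case. The empty smash
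product is the multicategory $u$ with objects $0,1$ whose only morphisms are
the $\mu_n$ and $1_1$.

Take $\Hom(\vec L;N)$ as the target and apply Proposition~\ref{curry}. This
shows that restriction
\begin{equation}\label{univ}
\Hom(T,\vec L;N)\longrightarrow\Hom(\vec M,\vec L;N)
\end{equation}
is bijective on objects for all $\vec L$ and $N$. Adding one more variable $K$
to $\vec L$ and currying shows that \eqref{univ} induces a bijection on maps
from every $K$, so it is an isomorphism. Call a map $\vec M\to T$ with this
property \emph{universal}.

Composites and permutations of universal maps are universal. Thus every
iterated product of $M_1,\dots,M_k$, in any order and with any empty products
inserted, receives a universal map from $\vec M$. Between two such products
there is exactly one map compatible with the universal maps, and it is an
isomorphism. These isomorphisms are the associativity, unit and symmetry
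constraints. Their naturality and all the coherence axioms follow from
uniqueness. By Proposition~\ref{curry}, the structure is closed, with internal
hom $\Hom$.
\end{proof}

\section{The $K$-theory of Based Multicategories}\label{s:K}

Regard $\NN^n$ as a discrete permutative category under addition. The vectors
with entries $0$ and $1$ form a partial permutative category $\Sub_n$. We
identify its objects with the subsets of $\{1,\dots,n\}$, so that the partial
sum is disjoint union. Put $E^n=U\Sub_n$; then $E^1=E$ and $E^0=*$. A based
function $\alpha\colon\{0,\dots,m\}\to\{0,\dots,n\}$ induces a map
$\alpha^*\colon\Sub_n\to\Sub_m$ by inverse image, with $\delta=\id$, and hence
a map $\alpha^*\colon E^n\to E^m$.

\begin{definition}\label{neutral}
A based multicategory $N$ is \emph{neutral} if all the maps
\[
r\colon N(0,a_1,\dots,a_n;b)\to N(a_1,\dots,a_n;b),\qquad
r\psi=\psi(\mu_0,1,\dots,1),
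\]
for $n\ge0$, are bijections.
\end{definition}

Every $U\A$ is neutral, because $0\oplus a=a$. In particular each $E^n$ is
neutral.

\begin{lemma}\label{unit}
The following conditions on a based multicategory $N$ are equivalent.
\begin{enumerate}
\item[(a)] $N$ is neutral.
\item[(b)] Evaluation at $1$ is an isomorphism $\Hom_*(E;N)\to N$.
\item[(c)] There is a based bilinear map $m\colon(E,N)\to N$ with
$m(1,-)=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). A based multifunctor $x\colon E\to N$ with $x(1)=b$ must
send $(0,\dots,1,\dots,0)\to1$ to the unique morphism
$(0,\dots,b,\dots,0)\to b$ that becomes $1_b$ when $\mu_0$ is substituted for
the displayed zeros. This rule does define a based multifunctor, because that
property is preserved by permutation, by composition of two such morphisms,
and by substitution of base morphisms for the zeros. So evaluation is
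bijective on objects.

A morphism $\xi\colon(x_j)_j\to y$ is determined by $\xi_1$, since $\xi_0$ is a
base morphism. Every choice of $\xi_1$ is natural. Indeed, at a morphism
$(0,\dots,1,\dots,0)\to1$, both sides of \eqref{nat} become $\xi_1$ when
$\mu_0$ is substituted for the inputs $x_j(0)$, so they are equal by (a).

(b)$\Rightarrow$(c). Uncurry the inverse of evaluation.

(c)$\Rightarrow$(a). Let $\lambda$ be the morphism $(0,1)\to1$ of $E$, and put
$\lambda_b=m(\lambda,b)\colon(0,b)\to b$. Then $\lambda_b(\mu_0,1_b)=1_b$ and
$\lambda_0=\mu_2$. The first equation shows that
$\phi\mapsto\lambda_b(1_0,\phi)$ is a right inverse of $r$. For
$\psi\colon(0,a_1,\dots,a_n)\to b$, equation \eqref{int} for $\lambda$ and
$\psi$ reads
\[
\lambda_b(\mu_{n+1},\psi)=\psi(\mu_2,\lambda_{a_1},\dots,\lambda_{a_n}),
\]
with inputs indexed by $\{0,1\}\times\{0,\dots,n\}$. Substituting $\mu_0$ for
the inputs $(1,0)$ and $(0,1),\dots,(0,n)$ gives $\lambda_b(1_0,r\psi)=\psi$.
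So the right inverse is also a left inverse.
\end{proof}

\begin{corollary}\label{reflect}
The category $\Mult_E$ is bicomplete and closed symmetric monoidal under
$\wedge$ and $\Hom_*$, with unit $E$. Its underlying multicategory is a full
submulticategory of $\Mult_*$. The functor $LM=E\wedge M$ is an enriched
multifunctor $\Mult_*\to\Mult_E$. The map $\eta\colon M\to LM$, obtained by
setting the first variable to $1$, is multinatural, and is an isomorphism for
neutral $M$.
\end{corollary}

\begin{proof}
Let $N$ be neutral and $M$ arbitrary. Then $N\wedge M$ satisfies (c), by means
of $m\wedge1$, and $\Hom_*(M;N)$ satisfies (b), by Proposition~\ref{curry}. So
both are neutral; in particular $LM$ is neutral. By (b) and currying, setting
the first variable to $1$ is an isomorphism
\begin{equation}\label{drop}
\Hom_*(E,\vec M;N)\cong\Hom_*(\vec M;N)
\end{equation}
for every list $\vec M$. Thus the $0$-linear map $1\colon()\to E$ is universal
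within $\Mult_E$. The last paragraph of Section~\ref{s:colim} now gives the
closed symmetric monoidal structure, with $E$ as the empty product.

By \eqref{univ} and \eqref{drop}, restriction along the maps $\eta$ is an
isomorphism
\[
\Mult_*(LM_1,\dots,LM_k;N)\cong\Mult_*(M_1,\dots,M_k;N).
\]
The case $k=1$ says that $L$ is a reflection onto $\Mult_E$. Hence $\Mult_E$
is bicomplete and $\eta$ is invertible on it. For a multilinear map $f$, or a
morphism between two such maps, define $Lf$ by
$(Lf)(\eta,\dots,\eta)=\eta f$. By uniqueness, $L$ preserves identities,
permutations and composition. The defining equation is the multinaturality of
$\eta$.
\end{proof}

We recall the target category from \cite[\S5]{EM09}. The category $\Gs$ has a
null object $*$ and objects $\br n=(n_1,\dots,n_r)$, for $r\ge0$ and
$n_i\ge0$. A list containing $0$ is identified with $*$. Besides the null
morphisms, there are morphisms
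\[
(q,\alpha)\colon(m_1,\dots,m_r)\to(n_1,\dots,n_s),
\]
where $q\colon\{1,\dots,r\}\to\{1,\dots,s\}$ is an injection and each
$\alpha_j\colon\{0,\dots,m_{q^{-1}j}\}\to\{0,\dots,n_j\}$ is a based function.
Here $m_{q^{-1}j}=1$ if $j$ is not in the image of $q$. The pair $(q,\alpha)$
is identified with the null morphism if some $\alpha_j$ is null. Composition
is $(p,\beta)(q,\alpha)=(pq,\beta\circ p_*\alpha)$, where $p_*$ reindexes
along $p$ and inserts identities of $\{0,1\}$. Concatenation $\odot$ makes
$\Gs$ permutative, with block permutations as symmetries.

The objects of $\GCat$ are the functors from $\Gs$ to small based categories
that send $*$ to the terminal category. The product is Day convolution
\cite{Day}. By its universal property, a $k$-morphism $(X_1,\dots,X_k)\to Y$
is a natural family of functors
\[
X_1\br{n^1}\times\dots\times X_k\br{n^k}\to
Y(\br{n^1}\odot\dots\odot\br{n^k}),
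\]
constant at the basepoint when any variable is held at the basepoint. For
$k=0$ it is an object of $Y()$. Composition is substitution, and permutations
act on the variables and through the symmetry of $\Gs$. The enrichment is
given by natural families of based natural transformations.

\begin{construction}
Form smash products in $\Mult_E$, so that the empty one is $E$. Put
\[
E^*\br n=E^{n_1}\wedge\dots\wedge E^{n_r},\qquad E^*(*)=* .
\]
For an injection $q$ and neutral multicategories $N_i$, let
\[
t_q\colon N_1\wedge\dots\wedge N_r\to
N_{q^{-1}1}\wedge\dots\wedge N_{q^{-1}s},\qquad N_\emptyset=E,
\]
place the $i$th variable in position $q(i)$ and the object $1$ in the other
positions. This is a composite of unit and symmetry constraints, hence a
natural isomorphism, and $t_{pq}=t_pt_q$. Put
$E^*(q,\alpha)=t_q^{-1}\alpha^*$, where $\alpha^*=\bigwedge_j\alpha_j^*$. This
map is null if some $\alpha_j$ is null, and
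\[
t_q^{-1}\alpha^*\,t_p^{-1}\beta^*
=t_q^{-1}t_p^{-1}(p_*\alpha)^*\beta^*
=t_{pq}^{-1}(\beta\circ p_*\alpha)^* .
\]
So $E^*$ is a based functor on $\Gs^{\op}$, and
$(HM)\br n=\Mult_*(E^*\br n;M)$ defines a $\Gs$-category for every based
multicategory $M$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{ext}(1)--(3)]
There is a unique isomorphism
\[
c\colon E^*(\br m\odot\br n)\to E^*\br m\wedge E^*\br n
\]
compatible with the universal maps. By uniqueness, it respects associativity
and symmetry, and it identifies $t_{q\odot q'}$ with $t_q\wedge t_{q'}$ and
$(\alpha\odot\alpha')^*$ with $\alpha^*\wedge(\alpha')^*$. In particular it is
natural. Hence $(x,y)\mapsto(x\wedge y)\circ c$ defines natural, associative
and symmetric pairings $HM\wedge HN\to H(M\wedge N)$ for all $M$ and $N$, as
required in (3).

For neutral $M$, the universal property gives
\begin{equation}\label{H}
(HM)\br n\cong\Mult_*(E^{n_1},\dots,E^{n_r};M)
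\end{equation}
for all $r$, including $r=0$. Permutations in $\Gs$ act by permuting the
variables. For a $k$-linear map $f$ of neutral multicategories, with $k\ge0$,
put
\begin{equation}\label{Hf}
(Hf)(x_1,\dots,x_k)=f(x_1,\dots,x_k),
\end{equation}
the composite in $\Mult_*$. This is functorial in $f$ and the $x_s$, and based
in each. It is natural in $\Gs$ because $c$ is. The axioms for an enriched
multifunctor $H\colon\Mult_E\to\GCat$ are now precisely the unit,
associativity and equivariance axioms for composition in $\Mult_*$.

By Corollary~\ref{reflect}, $\hat J=HL$ is an enriched multifunctor on
$\Mult_*$, which is (1). The same corollary shows that
$H\eta\colon H\to\hat J$ is a multinatural isomorphism on $\Mult_E$, and it
supplies the rest of (2).
\end{proof}

\section{Consistency and Sharpness}\label{s:cons}

We recall the multifunctor $J$ of \cite[\S6]{EM06}; see also
\cite[\S6]{EM09}. Let $\C$ be a permutative category. An object of
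$J\C\br n$ is a system of objects $C_{S_1,\dots,S_r}$ of $\C$, indexed by
subsets $S_i\subset\{1,\dots,n_i\}$, together with maps
\[
\rho_i\colon C_{\dots,S,\dots}\oplus C_{\dots,S',\dots}\to
C_{\dots,S\cup S',\dots}
\]
for disjoint $S,S'$ in position $i$. The object is $0$ if one of its indices
is empty, and $\rho_i$ is the identity if $S$, $S'$ or another index is empty.
The remaining conditions are
\begin{gather*}
\rho_i\circ\gamma=\rho_i,\qquad
\rho_i\circ(\rho_i\oplus1)=\rho_i\circ(1\oplus\rho_i),\\
\rho_j\circ(\rho_i\oplus\rho_i)
=\rho_i\circ(\rho_j\oplus\rho_j)\circ(1\oplus\gamma\oplus1)\qquad(i\ne j).
\end{gather*}
A morphism of systems is a family of maps that commutes with the $\rho_i$ and
is the identity when an index is empty.

The non-null morphisms of $\Gs$ are generated by three kinds. A morphism
$(\id,\alpha)$ acts on systems by taking inverse images of the indices. A
permutation acts by permuting the indices. The morphism
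$\br n\to\br n\odot(1)$ acts by the inverse of the isomorphism that sets the
last index equal to $\{1\}$. Finally, a $k$-linear map $f$ sends systems
$(C^1,\rho^1),\dots,(C^k,\rho^k)$ to the system with objects
$f(C^1_{\br{S^1}},\dots,C^k_{\br{S^k}})$ and structure maps
$f(\rho^s_i)\circ\delta_s$. Morphisms of systems and of $k$-linear maps are
treated componentwise.

\begin{proof}[Proof of Theorem~\ref{ext}(4)]
The categories $\Sub_n$ are discrete, so the definition of a system is
Definition~\ref{P} with $\delta_i=\rho_i$. Theorem~\ref{partial} and \eqref{H}
therefore give isomorphisms of based categories
\begin{align*}
J\C\br n&=\Perm(\Sub_{n_1},\dots,\Sub_{n_r};\C)\\
&\cong\Mult_*(E^{n_1},\dots,E^{n_r};U\C)\cong(HU\C)\br n .
\end{align*}
On both sides, the three kinds of generators of $\Gs$ act by composition with
the $\alpha_j^*$, by permutation of the variables, and by the inverse of
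composition with the $0$-linear map $\{1\}$. On both sides, a $k$-linear map
acts by composition: this is Definition~\ref{P} on the left and \eqref{Hf} on
the right. Since $U$ is an enriched multifunctor on partial permutative
categories, it preserves all of this structure. So $J\cong HU$ as enriched
multifunctors, and $HU\cong\hat JU$ by part (2).
\end{proof}

This completes the proofs of the three theorems. It remains to explain why the
two extensions $H$ and $\hat J$ cannot be replaced by a single one. For $H$
itself, the obstruction is that every based multifunctor $E\to u$ is null. The
next proposition rules out every other representing object as well.

\begin{proposition}\label{nogo}
There is no $R\colon\Gs^{\op}\to\Mult_*$ for which
$H'=\Mult_*(R;-)\colon\Mult_*\to\GCat$ is lax monoidal and $H'U\cong J$, even
as ordinary functors.
\end{proposition}

\begin{proof}
Suppose $R$ exists. By Theorem~\ref{ext}(4), maps $R\br n\to U\C$ correspond to
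maps $E^*\br n\to U\C$, naturally in $\br n$ and $\C$.

Every based set $X$ carries a monoid structure with unit the basepoint: let a
product be its first factor other than the basepoint, if there is one. This
makes the indiscrete category $IX$ on $X$ permutative. Based multifunctors
$M\to UIX$ are just based functions $\Ob M\to X$. So the Yoneda lemma
identifies $\Ob R\br n$ with $\Ob E^*\br n$, naturally in $\br n$. By
naturality along $\C\to I\Ob\C$, corresponding maps to $U\C$ agree on objects.

A unit map for $H'$ is a based multifunctor $e\colon R()\to u$. If $e$ were
null, the unit axiom would make every $H'M$ trivial, which $J\NN$ is not.
Hence $e(1)=1$. Compose $e$ with the map $R(2)\to R()$ induced by the morphism
$()\to(2)$ with $\alpha(1)=1$. The composite sends $\{1\}$ and $\{1,2\}$ to
$1$, and sends $\emptyset$ and $\{2\}$ to $0$. No morphism of $u$ involves both
$0$ and $1$, so no morphism of $R(2)$ involves objects from both pairs.

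A based multifunctor to $U\NN$ is a based function on objects that is additive
along every morphism. The function $y(S)=|S\cap\{2\}|$ is additive on $E^2$,
and hence on $R(2)$. It remains additive on $R(2)$ if we replace it by zero on
the pair $\{1\},\{1,2\}$. The new function must then be additive on $E^2$. But
its values on $\{1\}$, $\{2\}$ and $\{1,2\}$ are $0$, $1$ and $0$, a
contradiction.
\end{proof}

\begin{thebibliography}{EM09}

\bibitem[BV]{BV}
J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures
on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem[Day]{Day}
B.~Day, \emph{On closed categories of functors}, Reports of the Midwest
Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970, 1--38.

\bibitem[EM06]{EM06}
A.~D. Elmendorf and M.~A. Mandell, \emph{Rings, modules, and algebras in
infinite loop space theory}, Adv. Math. 205 (2006), 163--228.

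\bibitem[EM09]{EM09}
A.~D. Elmendorf and M.~A. Mandell, \emph{Permutative categories,
multicategories, and algebraic $K$-theory}, Algebr. Geom. Topol. 9 (2009),
2391--2441; arXiv:0710.0082.

\bibitem[FK]{FK}
D.~Fuentes-Keuthan, \emph{Modelling connective spectra via multicategories},
arXiv:1909.11148.

\bibitem[GGV]{GGV}
N.~Gambino, R.~Garner and C.~Vasilakopoulou, \emph{A unified treatment of
commuting tensor products of categories, operads, symmetric multicategories
and their bimodules}, arXiv:2511.14402.

\bibitem[Her]{Her}
C.~Hermida, \emph{Representable multicategories}, Adv. Math. 151 (2000),
164--225.

\bibitem[JY1]{JY1}
N.~Johnson and D.~Yau, \emph{Bimonoidal categories, $E_n$-monoidal categories,
and algebraic $K$-theory}, Volume III; abridged version at arXiv:2107.10526.

\bibitem[JY2]{JY2}
N.~Johnson and D.~Yau, \emph{Homotopy theory of enriched Mackey functors},
arXiv:2212.04276.

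\bibitem[Web]{Web}
M.~Weber, \emph{Free products of higher operad algebras}, arXiv:0909.4722.

\end{thebibliography}

\end{document}
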